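\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\def\k{\kappa}
\def\l{\lambda}
\def\b{\beta}
\def\la{\langle}
\def\ra{\rangle}
\def\CB{\mathcal B}
\def\CC{\mathcal C}
\def\CT{\mathcal T}
\def\CV{\mathcal V}
\def\NN{\mathbb N}
\def\RR{\mathbb R}
\def\bn{\mathbf n}
\def\bm{\mathbf m}
\def\dv{\operatorname{div}}

\begin{document}

\title{Optimal preconditioning on simplices in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider continuous finite elements of degree $p$ on a shape regular simplicial mesh $\CT$ in $\RR^d$, and put $N=|\CT|\,p^d$. We construct a preconditioner for second order elliptic problems whose condition number is bounded independently of $p$ and of the mesh size. Applying it takes $O(N\log p)$ arithmetic operations and one call to a preconditioner for linear elements. On a single simplex the construction gives a spectral Poisson solver that needs $O(p^d\log p)$ operations per digit of accuracy and uses only sparse triangular matrices.
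\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the cost of solving an elliptic problem by polynomials of high degree on simplices. Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded Lipschitz polytope with a conforming, shape regular triangulation $\CT$. Write $\Pi_p$ for the polynomials of total degree at most $p$, and set
$$
X_p:=\{u\in H_0^1(\Omega): u|_K\in\Pi_p \text{ for all } K\in\CT\},\qquad N:=|\CT|\,p^d .
$$
The Galerkin method in $X_p$ for $-\dv(\mathsf a\nabla u)=F$, with $\mathsf a$ symmetric, bounded and uniformly positive definite, is a linear system with $O(N)$ unknowns. A symmetric positive definite map $\CB:X_p'\to X_p$ is an \emph{optimal preconditioner} if
\begin{equation}\label{eq:opt}
\la\CB^{-1}u,u\ra\sim\|\nabla u\|_{L^2(\Omega)}^2,\qquad u\in X_p,
\end{equation}
with constants independent of $p$ and of the mesh size. The preconditioned conjugate gradient method then reduces the energy error by a factor $\varepsilon\le\frac12$ in $O(\log\frac1\varepsilon)$ steps. The problem is to find such a $\CB$ whose cost is proportional to $N$, up to logarithmic factors.

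For tensor product elements there are several solutions. One can use a low order discretization on the Gauss--Lobatto grid \cite{Or,Pa}, wavelet preconditioners \cite{BSS}, or the alternating direction method \cite{FT}. All of them depend on the product structure. For simplices, domain decomposition gives condition numbers that are polylogarithmic in $p$ \cite{BCMP}, and even bounded \cite{SMPZ}, but it requires the solution of local problems with about $p^d$ unknowns. Bases with sparse element matrices were found in \cite{BS,BP,OTV}. Nested dissection for these matrices costs $O(p^3)$ operations on a triangle and $O(p^6)$ on a tetrahedron, while diagonal scaling leaves a condition number that grows like a power of $p$. The recent degree robust solvers of \cite{BFKP} also cost $O(p^6)$ in three dimensions, and the low order preconditioners on triangles in \cite{CW} are supported by experiments. To our knowledge, all previous complexity bounds exceed the number of unknowns by a power of $p$, even for the Poisson equation on one triangle.

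We solve the problem in every dimension. Theorem~\ref{thm:mesh} gives a preconditioner that satisfies \eqref{eq:opt} and costs
$$
O(N\log p)\ \text{ operations}\quad+\quad\text{one application of a preconditioner for } X_1 .
$$
For a single simplex, Corollary~\ref{cor:one} solves the Poisson equation in $O(p^d\log p\,\log\frac1\varepsilon)$ operations. Both results come from an explicit multilevel formula in Sobolev spaces with Jacobi weights (Theorem~\ref{thm:main}). All operation counts refer to exact arithmetic.

Our starting point is the idea behind the work of Feng, Krattenthaler and Xu \cite{FKX} on best approximation on the triangle. They use the derivatives along all the edges, and they raise the exponents of the Jacobi weight each time they differentiate. A derivative then acts on an orthogonal expansion degree by degree, through a banded matrix. We write each edge derivative as the difference of two radial derivatives $E_i$, one for each endpoint, and show that $E_i$ has the same property when a single exponent is raised. Consequently $(\l+E_i)^{-1}$ can be applied in linear time. A product of such resolvents over all vertices smooths in every direction at the scale $1/\l$, and it maps $\Pi_p$ onto itself. These products take the place of the coarse grids in the preconditioner of Bramble, Pasciak and Xu \cite{BPX}.

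Some other ingredients have a history. Ladder relations for Jacobi polynomials on the triangle are used computationally in \cite{OTV}. Our products of resolvents are Dirichlet averages in the sense of Carlson \cite{Ca}, and averages that preserve polynomials are a familiar tool in the analysis of high order methods \cite{CM,KMR}. The passage from one simplex to a mesh uses the bubble transform of Falk and Winther \cite{FW}; see also \cite{SMPZ}.

Section~\ref{sec:2} treats the radial derivatives and their action on orthogonal expansions. Section~\ref{sec:3} contains the main theorems. The one for meshes depends on a splitting of $X_p$, whose proof is postponed to Section~\ref{sec:4}.

\section{Radial derivatives and orthogonal expansions on the simplex}\label{sec:2}

In this section $d\ge1$ is arbitrary. Let $T\subset\RR^d$ be the unit simplex, with vertices $a_0,\dots,a_d$ and barycentric coordinates $x_0,\dots,x_d$. For $\k\in[0,\infty)^{d+1}$ put
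$$
\varpi_\k:=x_0^{\k_0}\cdots x_d^{\k_d},\qquad \la u,v\ra_\k:=\int_Tuv\,\varpi_\k\,dx,\qquad \theta:=d+|\k| ,
$$
where $|\k|=\k_0+\dots+\k_d$. The corresponding norm is $\|\cdot\|_\k$, and $\|u\|_{1,\k}^2:=\|u\|_\k^2+\|\nabla u\|_\k^2$. The unit vectors of $\RR^{d+1}$ are $e_0,\dots,e_d$. The constants in $\lesssim$ and $\sim$ never depend on $p$; until meshes are introduced they depend only on $d$, $\k$ and the multi-indices involved.

The radial derivatives are
$$
E_i:=(x-a_i)\cdot\nabla,\qquad 0\le i\le d .
$$
They map $\Pi_p$ into itself, and $E_iu-nu\in\Pi_{n-1}$ for $u\in\Pi_n$. The difference $E_j-E_i=(a_i-a_j)\cdot\nabla$ is the derivative along an edge. It follows that
\begin{equation}\label{eq:comm}
E_jE_i-E_iE_j=E_j-E_i,\qquad \|u\|_{1,\k}^2\sim\|u\|_\k^2+\sum_{i=0}^d\|E_iu\|_\k^2 .
\end{equation}
The field $x-a_i$ points outward on the facet $x_i=0$ and is tangent to the other facets. Since $E_ix_i=x_i-1$ and $E_ix_j=x_j$ for $j\ne i$,
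\begin{equation}\label{eq:div}
\dv\big((x-a_i)\varpi_\k\big)=\Big(\theta-\frac{\k_i}{x_i}\Big)\varpi_\k .
\end{equation}

\begin{lem}\label{lem:ineq}
Let $u$ and $q$ be polynomials.
\begin{enumerate}
\item[(a)] The operator $L_i:=E_i+\theta/2$ satisfies $\la L_iu,u\ra_\k\ge0$.
\item[(b)] If $u\in\Pi_p$, then $\|E_iu\|_\k\lesssim p^2\|u\|_\k$.
\item[(c)] If $\k_i=0$ and $u$ vanishes for $x_i=0$, then $\|u/x_i\|_\k\le2\|E_iu\|_\k$.
\item[(d)] Let $D\subset\{0,\dots,d\}$ be nonempty, with $\k_i=2$ for $i\in D$. Put $b=\prod_{i\in D}x_i$ and $\k'=\k-2\sum_{i\in D}e_i$. Then $\|\nabla(bq)\|_{\k'}\sim\|q\|_{1,\k}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), integrate $E_i(u^2)\varpi_\k$ by parts and use \eqref{eq:div}. The boundary term and the term containing $\k_i/x_i$ are nonnegative.

For (b), write $x=a_i+t(y-a_i)$ with $y$ in the facet opposite $a_i$. Then $E_i=t\partial_t$, and $\varpi_\k\,dx$ is the product of a Jacobi weight in $t$ and a measure in $y$. The classical $L^2$ Markov inequality for Jacobi weights, applied in $t$, gives the claim. (See \cite{FS} for Markov inequalities on the simplex.)

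Next, apply \eqref{eq:div} with $\k-e_i$ in place of $\k$. If $u^2\varpi_\k/x_i$ vanishes for $x_i=0$, we obtain
$$
2\la E_iu,u/x_i\ra_\k=(\k_i-1)\|u/x_i\|_\k^2-(\theta-1)\la u,u/x_i\ra_\k .
$$
For $\k_i=0$ this proves (c), because $\theta\ge1$. For $\k_i=2$ it gives $\|u/x_i\|_\k\lesssim\|u\|_{1,\k}$.

Thus, in (d), the quantity $\|bq/x_i\|_{\k'}=\|q/x_i\|_\k$, $i\in D$, is bounded by a multiple of $\|q\|_{1,\k}$. By (c) it is also bounded by a multiple of $\|\nabla(bq)\|_{\k'}$, and it is at least $\|q\|_\k$. Both inequalities in (d) now follow from $\nabla(bq)=b\nabla q+\sum_{i\in D}(bq/x_i)\nabla x_i$.
\end{proof}

Let $\CV_n(\k)$ be the orthogonal complement of $\Pi_{n-1}$ in $\Pi_n$ for $\la\cdot,\cdot\ra_\k$. An edge derivative maps $\CV_n(\k)$ into $\CV_{n-1}(\k+e_i+e_j)$; this is the relation exploited in \cite{FKX}. Its counterpart for one vertex reads as follows.

\begin{lem}\label{lem:shift}
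Every $u\in\CV_n(\k)$ is a sum $u=u^0+u^1$ with $u^0\in\CV_n(\k+e_i)$ and $u^1\in\CV_{n-1}(\k+e_i)$, and
$$
E_iu=n\,u^0-(n+\theta)\,u^1 .
$$
\end{lem}

\begin{proof}
The first statement holds because $x_i\Pi_{n-2}\subset\Pi_{n-1}$. Let $q\in\Pi_{n-1}$. Integrating by parts, with \eqref{eq:div} for $\k+e_i$, we find
$$
\la E_iu,q\ra_{\k+e_i}=-\big\la u,\;x_iE_iq+\big((\theta+1)x_i-\k_i-1\big)q\big\ra_\k .
$$
Modulo $\Pi_{n-1}$, the second argument on the right is $(n+\theta)x_iq$. Hence the right side equals $-(n+\theta)\la u^1,q\ra_{\k+e_i}$, which identifies the projection of $E_iu$ onto $\Pi_{n-1}$. The component of degree $n$ is $nu^0$, since $E_iu-nu\in\Pi_{n-1}$.
\end{proof}

We now pass to a basis. In the coordinates $t_k=(x_0+\dots+x_{k-1})/(x_0+\dots+x_k)$, $1\le k\le d$, we have
$$
\varpi_\k\,dx=\prod_{k=1}^dt_k^{c_k}(1-t_k)^{\k_k}\,dt_k,\qquad c_k:=\k_0+\dots+\k_{k-1}+k-1 .
$$
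Let $P_r^{\sigma,\tau}$ be the orthonormal polynomial of degree $r$ for $t^\sigma(1-t)^\tau$ on $[0,1]$. The polynomials
\begin{equation}\label{eq:basis}
J_\bn^\k:=\prod_{k=1}^dt_k^{n_{k-1}}P_{n_k-n_{k-1}}^{c_k+2n_{k-1},\,\k_k}(t_k),\qquad 0=n_0\le n_1\le\dots\le n_d\le p,
\end{equation}
form an orthonormal basis of $\Pi_p$, and $J_\bn^\k\in\CV_{n_d}(\k)$; see \cite[Chapter~5]{DX}.

\begin{lem}\label{lem:fast}
Let $p\ge1$ and $\l>0$. In the basis \eqref{eq:basis}, each of the operators $E_i$ and $(\l+E_i)^{-1}$ on $\Pi_p$, and each of their transposes, can be applied in $O(p^d)$ operations. The same holds for the change of basis between $J^\k$ and $J^{\k+e_i}$, in either direction.
\end{lem}

\begin{proof}
The change of basis has the matrix $S_i(\bm,\bn)=\la J_\bn^\k,J_\bm^{\k+e_i}\ra_{\k+e_i}$. We claim that
\begin{equation}\label{eq:band}
S_i(\bn,\bn)\ne0,\qquad S_i(\bm,\bn)=0\ \text{ unless }\ n_k-m_k\in\{0,1\}\text{ for all }k .
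\end{equation}
Suppose that one Jacobi weight on $[0,1]$ is $t$ or $1-t$ times another. Take the orthonormal polynomial of degree $r'$ for the former and that of degree $r$ for the latter, and integrate their product against the former weight. By orthogonality the result is zero unless $r-r'\in\{0,1\}$. In those two cases it is, up to sign, a quotient of leading coefficients, and so it is a nonzero square root of a rational function of the degree and the parameters.

The entry $S_i(\bm,\bn)$ is a product of $d$ integrals in one variable. Assume that it is nonzero, and examine the factors in the order $k=1,\dots,d$. Put $\sigma=c_k+2n_{k-1}$. For $k<i$, orthonormality forces $m_k=n_k$. For $k=i$, the two weights differ by the factor $1-t$, so $n_k-m_k\in\{0,1\}$. For $k>i$ there are two cases.
\begin{itemize}
\item If $m_{k-1}=n_{k-1}$, we integrate $P^{\sigma,\k_k}_{n_k-n_{k-1}}P^{\sigma+1,\k_k}_{m_k-n_{k-1}}$ against $t^{\sigma+1}(1-t)^{\k_k}$.
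\item If $m_{k-1}=n_{k-1}-1$, we integrate $P^{\sigma,\k_k}_{n_k-n_{k-1}}P^{\sigma-1,\k_k}_{m_k-n_{k-1}+1}$ against $t^{\sigma}(1-t)^{\k_k}$.
\end{itemize}
In both cases $n_k-m_k\in\{0,1\}$. For $\bm=\bn$ all factors are nonzero. This proves \eqref{eq:band} and shows that each entry can be computed in $O(1)$ operations.

So $S_i$ is triangular in the lexicographic order, with nonzero diagonal and at most $2^d$ nonzero entries in each column. By Lemma~\ref{lem:shift}, the matrix of $\l+E_i$ in the basis $J^\k$ is $S_i^{-1}U_i(\l)$, where
$$
U_i(\l)(\bm,\bn):=S_i(\bm,\bn)\cdot\begin{cases}\l+n_d,& m_d=n_d,\\ \l-n_d-\theta,& m_d=n_d-1.\end{cases}
$$
The matrix $U_i(\l)$ is again sparse and triangular, and its diagonal is nonzero for $\l>0$. Each operation in the lemma therefore consists of at most one sparse product and one sparse substitution.
\end{proof}

From now on operators act on $\Pi_p$, and their norms and adjoints refer to $\la\cdot,\cdot\ra_\k$. Put $R_i(\l):=(\l+E_i)^{-1}$. By Lemma~\ref{lem:ineq}(a),
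\begin{equation}\label{eq:res}
\|R_i(\l)\|\le2/\l,\qquad \l\ge\theta .
\end{equation}
The commutation relation in \eqref{eq:comm} says that $(\l+1+E_j)(\l+E_i)$ is symmetric in $i$ and $j$. Taking inverses, we get $R_i(\l)R_j(\l+1)=R_j(\l)R_i(\l+1)$. Now let $\b\in\NN_0^{d+1}$ and $m=|\b|$, and write $\b=e_{i_1}+\dots+e_{i_m}$. The operators
$$
R^\b(\l):=R_{i_1}(\l)R_{i_2}(\l+1)\cdots R_{i_m}(\l+m-1),\qquad A^\b_\l:=(\l)_m\,R^\b(\l),
$$
where $(\l)_m=\l(\l+1)\cdots(\l+m-1)$, do not depend on the order of the indices. In particular,
\begin{equation}\label{eq:ends}
R^{\b+e_i}(\l)=R_i(\l)R^\b(\l+1)=R^\b(\l)R_i(\l+m).
\end{equation}
Although we shall not need it, $A_\l^\b u(x)$ is the mean of $u$ over the convex combinations of $x,a_0,\dots,a_d$ with Dirichlet$(\l,\b)$ distributed coefficients.

\begin{lem}\label{lem:A}
Let $\l\ge\theta$ and $m=|\b|\ge1$. If $r\ge0$ and $e_{k_1}+\dots+e_{k_r}\le\b$ componentwise, then
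\begin{equation}\label{eq:smooth}
\|E_{k_1}\cdots E_{k_r}A_\l^\b\|\lesssim\l^r .
\end{equation}
Moreover,
\begin{equation}\label{eq:diff}
A^\b_{\l+1}-A^\b_\l=\frac1{\l(\l+m)}\sum_{i=0}^d\b_i\,A_\l^{\b+e_i}E_i .
\end{equation}
\end{lem}

\begin{proof}
If $\b_k\ge1$, then \eqref{eq:ends} gives $E_kR^\b(\l)=R^{\b-e_k}(\l+1)-\l R^\b(\l)$. By iteration, $E_{k_1}\cdots E_{k_r}R^\b(\l)$ is a combination of the operators $R^{\b-\gamma}(\l+|\gamma|)$, $\gamma\le e_{k_1}+\dots+e_{k_r}$, with coefficients $O(\l^{r-|\gamma|})$. By \eqref{eq:res} each term has norm $O(\l^{r-m})$, which proves \eqref{eq:smooth}.

To prove \eqref{eq:diff}, raise the parameters in $R^\b(\l)$ by one, a factor at a time, starting from the right. Since $R_i(\mu)-R_i(\mu+1)=R_i(\mu)R_i(\mu+1)$, this yields
$$
R^\b(\l)-R^\b(\l+1)=\sum_i\b_iR^{\b+e_i}(\l).
$$
Consequently
$$
A^\b_{\l+1}-A^\b_\l=(\l+1)_{m-1}\sum_i\b_i\big[R^\b(\l)-(\l+m)R^{\b+e_i}(\l)\big].
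$$
By \eqref{eq:ends}, the bracket equals $R^{\b+e_i}(\l)E_i$.
\end{proof}

\section{Optimal preconditioners in weighted spaces and on meshes}\label{sec:3}

Write $\mathbf 2=(2,\dots,2)$, and similarly for other integers. Set
$$
\l_j:=2^j\theta,\qquad A_j:=A_{\l_j}^{\mathbf 2},\qquad \ell:=\lceil2\log_2(p+1)\rceil ,
$$
and define on $\Pi_p$
\begin{equation}\label{eq:C}
\CC:=\sum_{j=0}^\ell\l_j^{-2}A_jA_j^* .
\end{equation}
We shall use the elementary fact that, for a surjective linear map $Z$ between Euclidean spaces,
\begin{equation}\label{eq:min}
\la(ZZ^*)^{-1}u,u\ra=\min\{\|z\|^2:Zz=u\}.
\end{equation}

\begin{thm}\label{thm:main}
Let $d\ge1$ and $\k\in[0,\infty)^{d+1}$. Then
$$
\la\CC^{-1}u,u\ra_\k\sim\|u\|_{1,\k}^2,\qquad u\in\Pi_p,\quad p\ge0,
$$
with constants depending only on $d$ and $\k$. For $p\ge2$, the operator $\CC$ can be applied in the basis \eqref{eq:basis} with $O(p^d\log p)$ operations and $O(p^d)$ storage, setup included.
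\end{thm}

\begin{proof}
Each $A_j$ is a scalar multiple of a product of $2d+2$ resolvents, and adjoints are transposes in an orthonormal basis. So the cost follows from Lemma~\ref{lem:fast}. We omit the subscript $\k$ on $L^2$ norms and inner products. By \eqref{eq:min}, the claim is that
\begin{equation}\label{eq:goal}
\|u\|_{1,\k}^2\sim\min\Big\{\sum_{j=0}^\ell\l_j^2\|w_j\|^2:\ w_j\in\Pi_p,\ \sum_{j=0}^\ell A_jw_j=u\Big\}.
\end{equation}

\emph{Step 1: the left side of \eqref{eq:goal} is bounded by the right side.} Let $u=\sum y_j$ with $y_j=A_jw_j$. Fix $i$ and put $L=L_i$. By \eqref{eq:smooth},
$$
\|L^ry_j\|\lesssim\l_j^r\|w_j\|,\qquad r=0,1,2 .
$$
The case $r=0$ and the Cauchy--Schwarz inequality give $\|u\|^2\lesssim\sum\l_j^2\|w_j\|^2$.

To estimate $Lu$, we use the form $\Gamma(v,y):=\la Lv,y\ra+\la v,Ly\ra$, as in Kato's work on accretive operators \cite{Ka}. It is symmetric and, by Lemma~\ref{lem:ineq}(a), positive semidefinite. Hence
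$$
|\Gamma(v,y)|\le2\big(\|Lv\|\,\|v\|\,\|Ly\|\,\|y\|\big)^{1/2}.
$$
For $j\le k$ we obtain
\begin{align*}
|\la Ly_j,Ly_k\ra|&=|\Gamma(Ly_j,y_k)-\la L^2y_j,y_k\ra|\\
&\lesssim\big(\l_j^{3/2}\l_k^{1/2}+\l_j^2\big)\|w_j\|\,\|w_k\|
\lesssim2^{-(k-j)/2}\,\l_j\|w_j\|\,\l_k\|w_k\| .
\end{align*}
Summation over $j$ and $k$ gives $\|L_iu\|^2\lesssim\sum\l_j^2\|w_j\|^2$ for each $i$. By \eqref{eq:comm}, the step is complete.

\emph{Step 2: a quadratic estimate.} Put $Q_{j,k}:=(\l_j+L_k)^{-1}(\l_{j+1}+L_k)^{-1}$ for all $j\ge0$. We show that
\begin{equation}\label{eq:square}
3\sum_{j=0}^\infty\l_j^2\|L_kQ_{j,k}\psi\|^2\le\|\psi\|^2,\qquad \psi\in\Pi_p ,
\end{equation}
which is a discrete form of a standard estimate for accretive operators. Let $g_j=\l_j(\l_j+L_k)^{-1}\psi$, so that $\|g_j\|\le\|\psi\|$. With $z=Q_{j,k}\psi$ we have $g_j=\l_j(2\l_j+L_k)z$ and $g_{j+1}=2\l_j(\l_j+L_k)z$. Therefore
$$
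\|g_{j+1}\|^2-\|g_j\|^2=4\l_j^3\la L_kz,z\ra+3\l_j^2\|L_kz\|^2\ge3\l_j^2\|L_kz\|^2 ,
$$
and \eqref{eq:square} follows by telescoping.

\emph{Step 3: an expansion of $u$.} Take $\b=\mathbf 3$ and $m=3d+3$, and let $\mu,\nu$ range over $\theta+\NN_0$. Since $\Pi_p$ has finite dimension, $A_\mu^\b\to I$ as $\mu\to\infty$. Summing \eqref{eq:diff}, we get
$$
u=A_\theta^\b u+\sum_\mu\frac3{\mu(\mu+m)}\sum_iA_\mu^{\b+e_i}E_iu .
$$
Write $A_\mu^{\b+e_i}=A_\theta^{\b+e_i}+\sum_{\nu<\mu}(A_{\nu+1}^{\b+e_i}-A_\nu^{\b+e_i})$ and apply \eqref{eq:diff} a second time. The resulting double series converges absolutely. Summing first over $\mu$, we arrive at
$$
u=u_*+\sum_{j=0}^\infty z_j,\qquad z_j:=\sum_{\l_j\le\nu<\l_{j+1}}\ \sum_{i,k}c_{\nu,i,k}\,A_\nu^{\b+e_i+e_k}E_kE_iu ,
$$
where $0\le c_{\nu,i,k}\lesssim\nu^{-3}$ and $u_*=A_\theta^\b u+c\sum_iA_\theta^{\b+e_i}E_iu$ with $c=\sum_\mu3/(\mu(\mu+m))$.

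\emph{Step 4: the right side of \eqref{eq:goal} is bounded by the left side.} The inverse $A_j^{-1}$ is a product of factors $I+E_i/(\l_j+l)$ with $0\le l\le2d+1$, in which each index $i$ occurs twice. By \eqref{eq:smooth}, therefore,
\begin{equation}\label{eq:inv}
\|A_j^{-1}A_\nu^\gamma\|\lesssim1\qquad\text{if }\gamma\ge\mathbf 2\text{ and }\l_j\le\nu<\l_{j+1}.
\end{equation}
In particular, $\|A_0^{-1}u_*\|\lesssim\|u\|_{1,\k}$. Next, $\gamma=\b+e_i-e_k$ satisfies $\gamma\ge\mathbf 2$ and $|\gamma|=m$, and \eqref{eq:ends} gives
$$
A_\nu^{\b+e_i+e_k}=(\nu+m)(\nu+m+1)\,A_\nu^\gamma\,R_k(\nu+m)R_k(\nu+m+1).
$$
If $\nu'\ge\theta$ and $\nu'\sim\l\sim\l_j$, then $R_k(\nu')(\l+L_k)=I+(\l+\theta/2-\nu')R_k(\nu')$ has bounded norm by \eqref{eq:res}. Functions of $E_k$ commute with each other. Together with \eqref{eq:inv}, this shows that
$$
\|A_j^{-1}A_\nu^{\b+e_i+e_k}\psi\|\lesssim\l_j^2\|Q_{j,k}\psi\|,\qquad \l_j\le\nu<\l_{j+1}.
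$$
At most $2\l_j$ values of $\nu$ contribute to $z_j$. Using $E_k=L_k-\theta/2$ and $\|Q_{j,k}\|\le\l_j^{-2}$, we conclude that
$$
\l_j\|A_j^{-1}z_j\|\lesssim\sum_{i,k}\big(\l_j\|L_kQ_{j,k}E_iu\|+\l_j^{-1}\|E_iu\|\big).
$$
By \eqref{eq:square} with $\psi=E_iu$,
\begin{equation}\label{eq:sum}
\sum_{j=0}^\infty\l_j^2\|A_j^{-1}z_j\|^2\lesssim\|u\|_{1,\k}^2 .
\end{equation}

It remains to absorb the levels $j>\ell$. By \eqref{eq:sum} and the boundedness of $A_j$, the tail $z_*=\sum_{j>\ell}z_j$ satisfies $\l_\ell\|z_*\|\lesssim\|u\|_{1,\k}$. Since $\l_\ell\ge p^2$, Lemma~\ref{lem:ineq}(b) gives $\|A_\ell^{-1}\|\lesssim1$. Now take $w_j=A_j^{-1}z_j$ for $0\le j\le\ell$, add $A_0^{-1}u_*$ to $w_0$, and add $A_\ell^{-1}z_*$ to $w_\ell$. Then $\sum A_jw_j=u$ and $\sum\l_j^2\|w_j\|^2\lesssim\|u\|_{1,\k}^2$.
\end{proof}

Homogeneous Dirichlet conditions correspond to the weight with $\k=\mathbf 2$.

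\begin{cor}\label{cor:one}
Let $K$ be a simplex in $\RR^d$, identified affinely with $T$, and let $p\ge d+1$ and $b=x_0\cdots x_d$. Consider the Galerkin system for the Poisson equation in $\Pi_p\cap H_0^1(K)$, in the basis $bJ_\bn^{\mathbf 2}$, $n_d\le p-d-1$. For any right-hand side vector it can be solved to relative accuracy $\varepsilon$ in the energy norm with $O(p^d\log p\,\log\frac1\varepsilon)$ operations and $O(p^d)$ storage. The constants depend only on $d$ and the shape of $K$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:ineq}(d) and Theorem~\ref{thm:main}, the matrix of $\CC$ on $\Pi_{p-d-1}$ for $\k=\mathbf 2$ is an optimal preconditioner. It remains to apply the stiffness matrix in $O(p^d)$ operations.

Given $q$ in the basis $J^{\mathbf 2}$, convert it to $J^{\mathbf 1}$ by Lemma~\ref{lem:fast}. Multiplication by $x_i$, from the basis $J^{\k+e_i}$ to the basis $J^\k$, has the matrix $S_i^{\mathsf T}$. So $d+1$ sparse products give $bq$ in the basis $J^{\mathbf 0}$. Lemma~\ref{lem:fast} then gives the edge derivatives $(E_0-E_k)(bq)$ in the same basis. As $J^{\mathbf 0}$ is orthonormal for Lebesgue measure, the stiffness matrix is the product of this map, a constant $d\times d$ matrix acting on the index $k$, and the transposed map.
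\end{proof}

We turn to meshes. Here $d\ge2$, and constants may depend on $\Omega$ and on the shape regularity of $\CT$. Let $\varphi_a$ be the hat function of the vertex $a$. We identify a simplex $f$ of the mesh, of any dimension, with its set of vertices, and put
$$
s=|f|,\qquad \rho_f:=1-\sum_{a\in f}\varphi_a .
$$
Let $h_f$ be the diameter of some element containing $f$; all such elements have comparable diameters. If $f\not\subset\partial\Omega$ and $s\le p$, define
$$
I_fq:=\Big(\prod_{a\in f}\varphi_a\Big)\,q\big((\varphi_a)_{a\in f}\big),\qquad q\in\Pi_{p-s}(T_f).
$$
The simplex $T_f$ and an exponent $\k_f$ are chosen as follows.
\begin{itemize}
\item If $s\le d$, then $T_f$ is the unit simplex of dimension $s$, with barycentric coordinates $\rho_f$ and $(\varphi_a)_{a\in f}$, and $\k_f=(d-s,2,\dots,2)$.
\item If $s=d+1$, then $T_f=T$, with barycentric coordinates $(\varphi_a)_{a\in f}$, and $\k_f=\mathbf 2$.
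\end{itemize}
The range $X_f$ of $I_f$ is a subspace of $X_p$, and its members are supported in the elements that contain $f$. For all other $f$ we put $X_f=\{0\}$ and omit $f$ from \eqref{eq:B} below.

Let $\CC_f$ be the matrix of \eqref{eq:C} on $\Pi_{p-s}(T_f)$ for the exponent $\k_f$. Let $I_1$ be the inclusion of $X_1$ in $X_p$, and let $\CB_1$ be an optimal preconditioner for $X_1$. We represent members of $X_p$ by their Bernstein coefficients, and members of $\Pi_{p-s}(T_f)$ in the basis \eqref{eq:basis}.

\begin{thm}\label{thm:mesh}
For $p\ge2$, the preconditioner
\begin{equation}\label{eq:B}
\CB:=I_1\CB_1I_1^{\mathsf T}+\sum_fh_f^{2-d}\,I_f\,\CC_f\,I_f^{\mathsf T}
\end{equation}
satisfies \eqref{eq:opt}, with constants depending only on $\Omega$, the shape regularity and the constants of $\CB_1$. Apart from one application of $\CB_1$, it can be applied with $O(N\log p)$ operations and $O(N)$ storage, setup included. If $\mathsf a$ is constant on each element, the stiffness matrix can be applied within the same bounds.
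\end{thm}

\begin{proof}
Let $K$ be an element containing $f$, and suppose $s\le d$. The map $(\varphi_a)_{a\in f}$ carries Lebesgue measure on $K$ to a constant multiple of $|K|\rho_f^{d-s}$ times Lebesgue measure on $T_f$. The vectors $h_f\nabla\varphi_a$, $a\in f$, are bounded and uniformly linearly independent. Hence Lemma~\ref{lem:ineq}(d) and Theorem~\ref{thm:main} give
$$
\|\nabla I_fq\|_{L^2(\Omega)}^2\sim h_f^{d-2}\|q\|_{1,\k_f}^2\sim h_f^{d-2}\la\CC_f^{-1}q,q\ra_{\k_f}.
$$
For $s=d+1$ the same relation follows by an affine change of variables. By \eqref{eq:min},
$$
\la\CB^{-1}u,u\ra\sim\min\Big\{\|\nabla u_1\|_{L^2(\Omega)}^2+\sum_f\|\nabla u_f\|_{L^2(\Omega)}^2\Big\},
$$
the minimum being taken over $u_1\in X_1$ and $u_f\in X_f$ with $u=u_1+\sum u_f$. At most $2^{d+1}$ summands are nonzero on any element, so the minimum is at least $2^{-d-1}\|\nabla u\|^2_{L^2(\Omega)}$. Theorem~\ref{thm:split} below shows that such decompositions exist and gives the opposite bound. This proves \eqref{eq:opt}.

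We now count operations. There are $O(|\CT|)$ simplices $f$, and each $\CC_f$ costs $O(p^d\log p)$. The map $I_1$ costs $O(N)$. Since a linear algorithm can be transposed at the same cost, it suffices to consider $I_f$.

The first task is to convert $q$ from the basis \eqref{eq:basis} to Bernstein form. We describe this for dimension $d$ and degree $p$. For fixed $n_1,\dots,n_{d-1}$, the sum over $n_d$ is $t_d^{n_{d-1}}$ times a Jacobi sum in $t_d$ of degree at most $p-n_{d-1}$. Rewrite it as a combination of the functions $t_d^r(1-t_d)^{p-r}$, $n_{d-1}\le r\le p$. The coefficient of $t_d^r(1-t_d)^{p-r}$ in $q$ is then a polynomial of degree at most $r$ on a simplex of dimension $d-1$, given in the basis \eqref{eq:basis}, and we continue recursively.

This requires $O(p^{d-1})$ conversions in one variable. Each takes $O(p\log p)$ operations with the fast Fourier transform \cite{Bo}. Indeed, up to diagonal scalings, the transpose of the map from the basis $P_r^{\sigma,\tau}$ to monomials is
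$$
g(z)\mapsto(1-z)^{-\sigma-\tau-1}g\Big(\Big(\frac1{1-z}-\frac12\Big)^2-\frac14\Big),
$$
acting on truncated power series. Both this map and the passage from monomials to Bernstein form consist of a bounded number of Taylor shifts and convolutions.

Multiplication by $\prod_{a\in f}\varphi_a$ shifts and rescales the Bernstein coefficients. Finally, by the multinomial theorem, a Bernstein polynomial on $T_f$ equals, on $K\supset f$, the sum of the Bernstein polynomials of $K$ that have the same exponents at the vertices of $f$. So the last step only copies coefficients, and $I_f$ costs $O(p^d\log p)$.

For the stiffness matrix, edge derivatives are differences of Bernstein coefficients. For $|\alpha|=|\alpha'|=p-1$, the integral of $x^{\alpha+\alpha'}$ over $K$ is a fixed multiple of $\prod_i(\alpha_i+\alpha_i')!$. After diagonal scaling, the element mass matrix is thus a convolution in $d$ variables, which costs $O(p^d\log p)$.
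\end{proof}

Suppose that $\CB_1$ has linear cost, as it does for multilevel methods on uniformly refined meshes \cite{BPX}. Then, for piecewise constant $\mathsf a$, the Galerkin system is solved in $O(N\log p\,\log\frac1\varepsilon)$ operations. For general $\mathsf a$, the preconditioner and the bound on the number of iterations remain valid, and only the cost of applying the stiffness matrix changes.

\begin{rem}
We have not analyzed rounding errors. The algorithm of Corollary~\ref{cor:one} uses only orthonormal bases and sparse triangular matrices. The fast conversions in Theorem~\ref{thm:mesh} involve factorial scalings, and we do not claim that they are stable in floating point arithmetic. The estimate \eqref{eq:opt} is independent of the basis chosen for $X_p$. We do not know whether the factor $\log p$ in the cost can be removed.
\end{rem}

\section{A stable splitting of the finite element space}\label{sec:4}

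This section supplies the splitting used in Theorem~\ref{thm:mesh}. The construction is that of Falk and Winther \cite{FW}. We include a proof, by means of the maximal function, because we need Dirichlet conditions and constants that do not depend on the mesh size. Norms without a subscript are those of $L^2(\Omega)$.

\begin{thm}\label{thm:split}
Every $u\in X_p$ can be written as $u=u_1+\sum_fu_f$, with $u_1\in X_1$, $u_f\in X_f$ and
$$
\|\nabla u_1\|^2+\sum_f\|\nabla u_f\|^2\lesssim\|\nabla u\|^2 .
$$
\end{thm}

\begin{proof}
Let $h$ be the function equal to $\operatorname{diam}K$ on each element $K$, and let $\rho_\emptyset=1$. For $0\le s\le d$ define, on $K$,
$$
\delta_s:=\min\{\rho_g: g\subset K,\ |g|=s\},\qquad G_s(v):=|\nabla v|+\frac{|v|}{h\,\delta_s}.
$$
Take for $u_1$ the Scott--Zhang interpolant of $u$ \cite{SZ}. It lies in $X_1$ and satisfies $\|\nabla u_1\|+\|h^{-1}(u-u_1)\|\lesssim\|\nabla u\|$. Hence $\|G_0(u-u_1)\|\lesssim\|\nabla u\|$.

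Starting from $v=u-u_1$, apply Lemma~\ref{lem:step} below for $s=1,\dots,d$ in turn. This produces $u_f$ for $|f|\le d$ with the required bound. It leaves a remainder that vanishes on all facets and whose gradient has norm $\lesssim\|\nabla u\|$. The restriction of the remainder to an element $K$ belongs to $X_K$, and we take it as $u_K$.
\end{proof}

\begin{lem}\label{lem:step}
Let $1\le s\le d$, and let $v\in X_p$ vanish on all simplices with fewer than $s$ vertices. There are $u_f\in X_f$, $|f|=s$, such that $v'=v-\sum_{|f|=s}u_f$ vanishes on all simplices with at most $s$ vertices, and
$$
\sum_{|f|=s}\|\nabla u_f\|^2+\|G_s(v')\|^2\lesssim\|G_{s-1}(v)\|^2 .
$$
\end{lem}

\begin{proof}
If $f\subset\partial\Omega$, put $u_f=0$. Otherwise fix an element $K_f\supset f$. For $g\subset f$, including $g=\emptyset$, define
$$
w_g(x):=\frac1{|K_f|}\int_{K_f}v\Big(\sum_{a\in g}\varphi_a(x)\,a+\rho_g(x)\,y\Big)\,dy ,
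$$
and set
$$
u_f:=\sum_{g\subset f}(-1)^{s-|g|}\,\frac{\rho_f}{\rho_g}\,w_g .
$$
The argument of $v$ stays in $K_f$, so $w_g$ is a polynomial of degree at most $p$ in the variables $\varphi_a$, $a\in g$. If $\emptyset\ne g\subsetneq f$, this polynomial vanishes for $\rho_g=0$, because $v$ vanishes on $g$. It is therefore divisible by $\rho_g$. Thus $u_f$ is a polynomial of degree at most $p$ in $(\varphi_a)_{a\in f}$.

When $\varphi_a=0$, the terms for $g$ and $g\cup\{a\}$ cancel. Hence $u_f\in X_f$, and $u_f$ vanishes on every other simplex with at most $s$ vertices. On $f$ itself $\rho_f=0$, so $u_f=w_f=v$ there. This proves the assertion about the zeros of $v'$.

Extend $v$ and $G:=G_{s-1}(v)$ by zero to $\RR^d$, and let $M$ be the Hardy--Littlewood maximal operator. We claim that, in the interior of every element $K\supset f$,
\begin{equation}\label{eq:point}
|\nabla u_f|+\frac{|v-u_f|}{h\,\rho_f}\lesssim MG .
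\end{equation}
We use the following consequence of \cite[Lemma~7.16]{GT}. If $S$ is a subset of the ball $B(x,r)$ with $|S|\gtrsim r^d$, then
\begin{equation}\label{eq:poinc}
\Big|v(x)-\frac1{|S|}\int_Sv\Big|\lesssim\int_{B(x,r)}\frac{|\nabla v(y)|}{|x-y|^{d-1}}\,dy\lesssim r\,MG(x).
\end{equation}

Suppose first that $f\subset\partial\Omega$. A point $x\in K$ is within $h\rho_f(x)$ of $\partial\Omega$. Since $\Omega$ is Lipschitz, \eqref{eq:poinc} applies with $r=2h\rho_f(x)$ and $S=B(x,r)\setminus\Omega$. This gives \eqref{eq:point}.

Now let $f\not\subset\partial\Omega$. Then $w_g(x)$ is the mean of $v$ over the simplex
$$
S_g(x):=\sum_{a\in g}\varphi_a(x)\,a+\rho_g(x)K_f .
$$
This simplex has measure $\sim(h\rho_g(x))^d$ and lies within a distance $\lesssim h\rho_g(x)$ of $x$. So the mean of $G$ over it is $\lesssim MG(x)$. Differentiation under the integral sign gives
$$
|\nabla w_g(x)|\lesssim MG(x),\qquad g\subset f,
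$$
and \eqref{eq:poinc} gives
$$
|v(x)-w_f(x)|\lesssim h\rho_f(x)\,MG(x).
$$
If $g\ne f$, then $g$ is contained in a subset of $f$ with $s-1$ vertices. Hence $\delta_{s-1}\le\rho_g\le\rho_g(x)$ on $S_g(x)$, so that $|v|\lesssim h\rho_g(x)G$ there. It follows that
$$
|w_g(x)|\lesssim h\rho_g(x)\,MG(x),\qquad g\subsetneq f .
$$
Since $0\le\rho_f\le\rho_g$ and $|\nabla(\rho_f/\rho_g)|\lesssim1/(h\rho_g)$, these three estimates imply \eqref{eq:point}.

Finally, fix an element $K$ and a face $f\subset K$ with $s$ vertices. On $K$,
$$
v'=(v-u_f)-\sum_{f'\ne f}u_{f'},
$$
where $f'$ runs over the other faces of $K$ with $s$ vertices. For each $f'$ choose $a\in f'\setminus f$. Then $\varphi_a\le\rho_f$, and $u_{f'}$ vanishes where $\varphi_a=0$. Lemma~\ref{lem:ineq}(c) with $\k=\mathbf 0$, transferred to $K$, yields
$$
\|u_{f'}/(h\rho_f)\|_{L^2(K)}\le2\|\nabla u_{f'}\|_{L^2(K)} .
$$
Combining this with \eqref{eq:point} and the inequality $\delta_s^{-1}\le\sum_f\rho_f^{-1}$, we obtain
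$$
\sum_{f\subset K,\ |f|=s}\|\nabla u_f\|_{L^2(K)}^2+\|G_s(v')\|_{L^2(K)}^2\lesssim\|MG\|_{L^2(K)}^2 .
$$
Summing over $K$ and using the boundedness of $M$ on $L^2(\RR^d)$ proves the lemma.
\end{proof}

\end{document}
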